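\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\DeclareMathOperator{\sgn}{sgn}

\title{Enhanced Lifespan for a Burgers-Hilbert Equation\\ by Half-Period Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hunter and Ifrim that small $H^2$-solutions of the
inviscid Burgers-Hilbert equation have a cubically nonlinear lifespan. The rate of change of the
ordinary $H^2$-energy is an odd function of the solution, and the linearized flow reverses the sign
of every function in time $\pi$. We show that, as a result, the contributions of consecutive
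half-periods to the energy cancel to leading order. The proof uses no normal form, change of
coordinates, or modified energy.
\end{abstract}

\noindent\textbf{Key words.} Burgers-Hilbert equation, lifespan, averaging, nonlinear waves.

\noindent\textbf{AMS subject classifications.} 35L60, 35Q35, 76B47.

\section{Introduction}

This paper concerns the lifespan of real-valued solutions $u(t,x)$, with $x\in\Rl$, of the
Burgers-Hilbert problem
\begin{equation}
\label{bheq}
u_t + \eps u u_x = \Hi[u], \qquad u(0,x) = u_0(x).
\end{equation}
Here $\eps$ is a small parameter and $\Hi$ is the Hilbert transform, the Fourier multiplier with
symbol $-i\sgn\xi$. The equation arises in the description of waves on a vorticity discontinuity
in a planar, inviscid, incompressible flow \cite{biello, hmsz, marsden}.

The usual energy estimate for \eqref{bheq} gives existence for a time of the order $\eps^{-1}$.
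Biello and Hunter \cite{biello} observed numerically that smooth solutions last for a time of the
order $\eps^{-2}$, and Hunter and Ifrim \cite{hi} proved that they do. We give a new proof of their
theorem. Throughout, we use the norm
\[
\|f\| = \left(\int_\Rl \left(f^2 + f_{xx}^2\right) dx\right)^{1/2}
\]
on $H^2(\Rl)$, which is equivalent to the standard norm and no larger than it.

\begin{theorem}
\label{th:main}
Suppose that $u_0\in H^2(\Rl)$ and $\|u_0\|\le R$, where $R>0$. Let
\[
\eps_0 = \frac{1}{80\pi R}, \qquad k = \frac{1}{480\pi R^2}.
\]
If $|\eps|\le\eps_0$, then \eqref{bheq} has a solution
\[
u\in C\left(I^\eps; H^2(\Rl)\right)\cap C^1\left(I^\eps; H^1(\Rl)\right),
\qquad I^\eps = \left[-k/\eps^2, k/\eps^2\right],
\]
where $I^0=\Rl$. Moreover, $\|u(t)\|\le 2R$ for all $t\in I^\eps$.
\end{theorem}

The two earlier proofs both start from a normal form transformation, in the sense of Shatah
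\cite{shatah}, which removes the quadratic term from \eqref{bheq} but loses a derivative. Hunter and
Ifrim \cite{hi} implement it by a change of the spatial variable and then estimate the resulting
integro-differential equation. Hunter, Ifrim, Tataru, and Wong \cite{hitw} gave a simpler proof,
in which the normal form is used to add a cubic correction to the energy. One must then check that
the corrected energy is equivalent to the original one, that the cubic terms in its time derivative
cancel, and that the quartic terms are bounded. The last step in \cite{hitw} uses a commutator
theorem of Dawson, McGahagan, and Ponce \cite{dmp} and a pointwise Littlewood-Paley estimate.
That paper also bounds higher Sobolev norms and differences of solutions, which we do not consider.

Our proof leaves the energy as it is. Smooth solutions of \eqref{bheq} satisfy
\begin{equation}
\label{energy}
\frac{d}{dt}\|u\|^2 = -5\eps F(u), \qquad F(u) = \int_\Rl u_x u_{xx}^2\, dx.
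\end{equation}
Since $\Hi^2=-\Id$, the linearized flow is
\begin{equation}
\label{flow}
e^{t\Hi} = \Id\cos t + \Hi\sin t, \qquad\text{and in particular}\qquad e^{\pi\Hi} = -\Id.
\end{equation}
The functional $F$ is odd, so its values at times $t$ and $t+\pi$ cancel along the linearized flow.
We will show that along the nonlinear flow
\begin{equation}
\label{idea}
F(u(t)) + F(u(t+\pi)) = O(\eps).
\end{equation}
The energy therefore changes by only $O(\eps^2)$ in each period $2\pi$, and the theorem follows.

The one difficulty is that Duhamel's formula gives $u(t+\pi) = -u(t) + O(\eps)$ only in $H^1$,
whereas $F$ involves two derivatives. For this reason we compare the values of $F$ and never the
functions themselves. Once the linear oscillation is factored out, the solution satisfies a transport
equation with a source that is $O(\eps)$ in $H^2$. As $F$ is the integral of a local density, the
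dangerous part of the transport term contributes an exact derivative. The bound on the source is
the only estimate for a nonlocal term in the proof, and it follows from Young's convolution inequality.

The idea that compression in one phase of the oscillation is undone in the opposite phase is given
as a heuristic explanation in \cite{hi}, and \eqref{idea} is a rigorous form of it. Factoring out the
linear flow is a standard device in averaging \cite{schochet}, and it appears in the asymptotic
solutions of \eqref{bheq} in \cite{biello, hmsz}. Time-periodicity has also been used to extend the
lifespan of rotating flows \cite{cheng}. The observation about frequencies behind
Lemma~\ref{lemma:comm} is made in \cite{hitw}. What is new here, to our knowledge, is the
estimate \eqref{idea} and its use in place of a normal form.

The proof is contained in Section~\ref{sec:proof}. In Section~\ref{sec:normal}, which is not needed for
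the theorem, we explain how the energies of \cite{hi, hitw} can be recovered from it.

\section{Proof of the Theorem}
\label{sec:proof}

We use the standard local theory for quasilinear hyperbolic equations \cite{kato1, kato2}, as do
\cite{hi, hitw}, in the following form. For any $\eps\in\Rl$ and $u_0\in H^2(\Rl)$, problem
\eqref{bheq} has a unique maximal solution $u\in C(J;H^2)\cap C^1(J;H^1)$ on an open interval
$J\ni 0$, and $\|u(t)\|\to\infty$ as $t$ approaches a finite endpoint of $J$. By continuous
dependence and persistence of regularity, $u$ is a limit in $C([0,T];H^2)$ of smooth solutions for
every positive $T\in J$. Here, \emph{smooth} means $C^\infty$ in time with values in every $H^s(\Rl)$.

\subsection{Half-period cancellation}

We normalize the Fourier transform so that $f(x)=\int \hat f(\xi)e^{i\xi x}\,d\xi$. Then
$\widehat{fg}=\hat f*\hat g$ and
\[
\|f\| = \sqrt{2\pi}\,\|m\hat f\|_{L^2}, \qquad m(\xi) = (1+\xi^4)^{1/2}.
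\]
The operators $e^{t\Hi}$ preserve this norm. Since $\xi^2/m^2\le 2/(1+\xi^2)$, the Cauchy-Schwarz
inequality gives
\begin{equation}
\label{sobolev}
\|f_x\|_{L^\infty}\le \|\widehat{f_x}\|_{L^1}\le \|f\|.
\end{equation}
It follows that $F$ is continuous on $H^2$ and $|F(f)|\le\|f\|^3$.

\begin{lemma}
\label{lemma:comm}
If $u\in H^2(\Rl)$ and $r = \Hi[uu_x]-u\Hi[u_x]$, then $\|r\|\le 2\|u\|^2$.
\end{lemma}

\begin{proof}
We have
\[
\hat r(\xi) = -i\int_\Rl (\sgn\xi-\sgn\eta)\,\hat u(\xi-\eta)\,\widehat{u_x}(\eta)\,d\eta.
\]
The integrand vanishes if $\xi\eta>0$. If $\xi\eta\le0$, then $|\xi|\le|\xi-\eta|$, so
$m(\xi)\le m(\xi-\eta)$. Hence $m|\hat r|\le 2\,|m\hat u| * |\widehat{u_x}|$, and the result follows
from Young's inequality and \eqref{sobolev}.
\end{proof}

The next lemma shows that $F$ hardly distinguishes the nonlinear flow from the linear one.

\begin{lemma}
\label{lemma:flux}
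If $u$ is a smooth solution of the Burgers-Hilbert equation with $\|u(t)\|\le M$ for $a\le t\le b$, then
\begin{equation}
\label{compare}
\left|F(u(b)) - F\left(e^{(b-a)\Hi}u(a)\right)\right| \le 12|\eps|(b-a)M^4.
\end{equation}
In particular, if $b=a+\pi$, then
\begin{equation}
\label{half}
\left|F(u(a)) + F(u(a+\pi))\right| \le 12\pi|\eps| M^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $v(t)=e^{(b-t)\Hi}u(t)$. By \eqref{bheq} and \eqref{flow},
\[
v_t = -\eps e^{(b-t)\Hi}[uu_x] = -\eps\left(uv_x + f\right), \qquad f = r\sin(b-t),
\]
with $r$ as in Lemma~\ref{lemma:comm}. Thus $\|v\|\le M$ and $\|f\|\le 2M^2$. Differentiating
with respect to $x$, we get
\begin{align*}
v_{xt} &= -\eps\left(uv_{xx} + u_xv_x + f_x\right),\\
v_{xxt} &= -\eps\left(uv_{xxx} + 2u_xv_{xx} + u_{xx}v_x + f_{xx}\right).
\end{align*}
We multiply the first equation by $v_{xx}^2$ and the second by $2v_xv_{xx}$, add, and integrate, which gives
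\[
\frac{d}{dt}F(v) = -\eps\int_\Rl\left\{\left(uv_xv_{xx}^2\right)_x + 4u_xv_xv_{xx}^2
+ 2u_{xx}v_x^2v_{xx} + f_xv_{xx}^2 + 2v_xv_{xx}f_{xx}\right\}dx.
\]
The first term integrates to zero. In each of the others, we bound the two second derivatives in $L^2$
and the first derivatives in $L^\infty$, using \eqref{sobolev}. The result is
\[
\left|\frac{d}{dt}F(v)\right|\le (4+2+2+4)|\eps|M^4.
\]
Integration from $a$ to $b$ proves \eqref{compare}. Then \eqref{half} follows because
$F(e^{\pi\Hi}u)=F(-u)=-F(u)$.
\end{proof}

\subsection{Energy estimate}

Let $u$ be a smooth solution on $[0,T]$, and set $M=\max_{0\le t\le T}\|u(t)\|$. Since $\Hi$ is
skew-adjoint and commutes with $\partial_x$, the $L^2$-norm of $u$ is conserved and
\[
\frac{d}{dt}\int_\Rl u_{xx}^2\,dx = -2\eps\int_\Rl u_{xx}\left(uu_{xxx}+3u_xu_{xx}\right)dx = -5\eps F(u),
\]
which is \eqref{energy}. If $[a,a+2\pi]\subset[0,T]$, then \eqref{half} gives
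\[
\left|\int_a^{a+2\pi}F(u(t))\,dt\right|
= \left|\int_a^{a+\pi}\left\{F(u(t))+F(u(t+\pi))\right\}dt\right| \le 12\pi^2|\eps|M^4.
\]
The interval $[0,T]$ consists of at most $T/(2\pi)$ full periods and a remainder of length less than
$2\pi$, on which we use $|F(u)|\le M^3$. Integrating \eqref{energy}, we therefore get
\begin{equation}
\label{apriori}
\|u(T)\|^2 \le \|u_0\|^2 + 10\pi|\eps|M^3 + 30\pi\eps^2TM^4.
\end{equation}
Both sides are continuous functions of $u\in C([0,T];H^2)$, so \eqref{apriori} also holds for the
maximal $H^2$-solution and every positive $T\in J$.

Now let $\|u_0\|\le R$ and $|\eps|\le\eps_0$. Suppose that $\|u(t)\|$ reaches the value $2R$ at
some positive time in $J\cap I^\eps$, and let $T$ be the first such time. Then $M=2R$, and
\eqref{apriori} gives
\[
4R^2 \le R^2 + 80\pi\eps_0R^3 + 480\pi kR^4 = 3R^2,
\]
which is impossible. So $\|u(t)\|<2R$ for all $t\ge0$ in $J\cap I^\eps$, and by the local theory $J$
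contains every $t\ge 0$ in $I^\eps$. The same argument applied to $u(-t,-x)$, which solves the
same equation, covers negative times. This proves Theorem~\ref{th:main}. \qed

\section{Relation to the normal form}
\label{sec:normal}

The functionals used in the earlier proofs turn out to be, to first order in $\eps$, the mean of the
ordinary energy at two opposite phases of the oscillation. To see this, let $u$ be a smooth solution
with $\|u\|\le M$ on $[t,t+\pi]$, and write $h=\Hi[u]$. By \eqref{energy} and \eqref{compare},
\[
\frac{\|u(t)\|^2+\|u(t+\pi)\|^2}{2}
= \|u(t)\|^2 - \frac{5}{2}\eps\int_0^\pi F\left(e^{\theta\Hi}u(t)\right)d\theta + O(\eps^2M^4).
\]
Expanding the cubic integrand, we find that
\[
\int_0^\pi F(u\cos\theta+h\sin\theta)\,d\theta
= \frac23\int_\Rl\left(h_xu_{xx}^2+2u_xu_{xx}h_{xx}\right)dx + \frac43F(h).
\]
The function $u+ih$ contains only positive wavenumbers, so
$\int (u_x+ih_x)(u_{xx}+ih_{xx})^2\,dx=0$. The imaginary part of this identity says that the
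integral on the right-hand side above equals $F(h)$. Hence
\begin{equation}
\label{mean}
\frac{\|u(t)\|^2+\|u(t+\pi)\|^2}{2}
= \int_\Rl u^2\,dx + \int_\Rl\left(1-5\eps h_x\right)h_{xx}^2\,dx + O(\eps^2M^4),
\end{equation}
where the right-hand side is evaluated at time $t$.

The second integral in \eqref{mean} is twice the modified energy
\[
E_2 = \frac12\int_\Rl u_{xx}^2\,dx + \eps\int_\Rl u_{xx}\,\partial_x^2\Hi[hh_x]\,dx
\]
of \cite{hitw}, as one sees by integrating by parts. In \cite{hi}, the unknown is
$g(t,y)=h(t,x)$ with $x=y-\eps g(t,y)$. For $|\eps|M\le 1/2$, the chain rule shows that
the quantity estimated there is
\[
\int_\Rl g_{yy}^2\,dy = \int_\Rl\frac{h_{xx}^2}{(1+\eps h_x)^5}\,dx,
\]
which agrees with the same integral up to $O(\eps^2M^4)$.

Thus, all three proofs control the same quantity to first order. The earlier ones express it in terms
of the solution at a single time, and so they have to find the correction and differentiate it.
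Comparing the times $t$ and $t+\pi$ makes both steps unnecessary.

\begin{thebibliography}{10}

\bibitem{biello} J.~Biello and J.~K.~Hunter, Nonlinear Hamiltonian waves with constant frequency and
surface waves on vorticity discontinuities, \emph{Comm. Pure Appl. Math.} \textbf{63}, 2010, 303--336.

\bibitem{cheng} B.~Cheng and E.~Tadmor, Long-time existence of smooth solutions for the rapidly
rotating shallow-water and Euler equations, \emph{SIAM J. Math. Anal.} \textbf{39}, 2008, 1668--1685.

\bibitem{dmp} L.~Dawson, H.~McGahagan and G.~Ponce, On the decay properties of solutions to a class of
Schr\"odinger equations, \emph{Proc. Amer. Math. Soc.} \textbf{136}, 2008, 2081--2090.

\bibitem{hi} J.~K.~Hunter and M.~Ifrim, Enhanced life span of smooth solutions of a Burgers-Hilbert
equation, \emph{SIAM J. Math. Anal.} \textbf{44}, 2012, 2039--2052; arXiv:1112.0813.

\bibitem{hitw} J.~K.~Hunter, M.~Ifrim, D.~Tataru and T.~K.~Wong, Long time solutions for a
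Burgers-Hilbert equation via a modified energy method, \emph{Proc. Amer. Math. Soc.} \textbf{143},
2015, 3407--3412; arXiv:1301.1947.

\bibitem{hmsz} J.~K.~Hunter, R.~C.~Moreno-Vasquez, J.~Shu and Q.~Zhang, On the approximation of
vorticity fronts by the Burgers-Hilbert equation, arXiv:2006.08163.

\bibitem{kato1} T.~Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems,
\emph{Arch. Ration. Mech. Anal.} \textbf{58}, 1975, 181--205.

\bibitem{kato2} T.~Kato, Quasi-linear equations of evolution, with applications to partial differential
equations, in \emph{Spectral Theory and Differential Equations}, Lecture Notes in Math. \textbf{448},
Springer, 1975, 25--70.

\bibitem{marsden} J.~Marsden and A.~Weinstein, Coadjoint orbits, vortices, and Clebsch variables for
incompressible fluids, \emph{Physica D} \textbf{7}, 1983, 305--323.

\bibitem{schochet} S.~Schochet, Fast singular limits of hyperbolic PDEs,
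\emph{J. Differential Equations} \textbf{114}, 1994, 476--512.

\bibitem{shatah} J.~Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations,
\emph{Comm. Pure Appl. Math.} \textbf{38}, 1985, 685--696.

\end{thebibliography}

\end{document}
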